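\documentclass[aps,twocolumn,amsmath,amssymb]{revtex4}

\newcommand{\E}{\mathcal{E}}
\newcommand{\Cj}{\mathcal{C}_j}

\begin{document}

\title{Negative absolute resistance in a nonhysteretic Josephson junction}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that a nonhysteretic Josephson junction, driven by a single
microwave tone, can show negative absolute resistance (NAR). In the
resistively and capacitively shunted junction model with thermal noise,
NAR occurs for every Stewart-McCumber parameter $\beta_c$ between an
explicit number $\beta_*<0.26$ and the onset of hysteresis at
$\beta_c\approx0.70$. It is impossible for $\beta_c\le1/4$, so the lower
threshold of the effect is fixed to within $4\,\%$. The dc voltage can be
brought arbitrarily close to the first Shapiro step of the wrong polarity,
and the negative resistance can exceed the shunt resistance by any factor.
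The mechanism operates in narrow parameter windows. The phase rides on a
barrier top, falls off, and overshoots the bottom of the adjacent well.
\end{abstract}

\maketitle

A conductor close to equilibrium develops a voltage of the same sign as
the current sent through it. A periodic drive can break this rule and
produce a dc voltage that opposes the dc current. Such negative absolute
resistance (NAR), or negative mobility, has been seen in semiconductor
superlattices \cite{Keay} and in microfluidic devices \cite{Ros}. For one
Brownian particle in a one-dimensional periodic potential it was predicted
in Refs.~\cite{Machura,Speer}. Nagel \emph{et al.} \cite{Nagel} then
observed it in a Josephson junction, where it reached about $-1\,\Omega$
with a shunt of $1.27\,\Omega$. Their junction was hysteretic, with
Stewart-McCumber parameter $\beta_c=7.7$, and they placed the effect in the
approximate range $1\le\beta_c\le100$. Later simulations have charted the
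parameter space in detail \cite{Kostur,Slapik,Wisniewski}. A search aimed
at strong damping \cite{Slapik} found motion against a finite bias down to
a scaled mass $m\approx0.03$, which corresponds to
$\beta_c=4\pi^2m\approx1.2$. This is the smallest reported value known to
us, and it is still hysteretic. On the other side, the dynamics preserves
order for $\beta_c\le1/4$ \cite{Levi,Baesens}, which rules out a negative
response (see also \cite{Seifert}). In this Letter we close almost all of
the gap between these two values. We prove that a purely sinusoidal drive
produces NAR of unlimited magnitude in every nonhysteretic junction with
$\beta_c\ge0.26$.

We work with the resistively and capacitively shunted junction model
\cite{RCSJ} in the normalization of Ref.~\cite{Nagel},
\begin{equation}
\beta\ddot\delta+\dot\delta+\sin\delta=i_{dc}+i_{ac}\sin\Omega t+i_N .
\label{model}
\end{equation}
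Currents are in units of the critical current $I_0$ and times in units of
$\Phi_0/2\pi I_0R$, where $R$ is the shunt resistance and $\Phi_0$ the flux
quantum. We abbreviate $\beta=\beta_c=2\pi I_0R^2C/\Phi_0$, with $C$ the
capacitance, and $\Omega=\Phi_0f/I_0R$, with $f$ the microwave frequency.
The noise $i_N$ is white and Gaussian. Its integral over a time $t$ has
variance $2\Gamma t$, where $\Gamma=2\pi k_BT/I_0\Phi_0$. For $\Gamma>0$
there is a unique time-periodic stationary state \cite{Joubaud}, which by
uniqueness depends continuously on the parameters. It defines the dc
voltage $V$ and the ratio $v=V/\Phi_0f=\langle\dot\delta\rangle/\Omega$,
the mean number of phase slips per period.

We use the classical phase portrait of the noiseless junction at constant
current $j$ \cite{Classical}. There is a hysteresis threshold $\beta_H$
such that the following holds for $\beta<\beta_H$. For $|j|<1$ there are
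one saddle and one sink per period of $\delta$, and the two unstable
separatrices of a saddle end in the adjacent sinks. For $|j|=1$ the
separatrix of a saddle-node enters the next one along its center direction.
For $|j|>1$ a single running cycle attracts all solutions. Numerically
$\beta_H\approx0.70$ \cite{Urabe}. The rigorous bound $\beta_H\ge1/2$
\cite{Hayes} is easily checked: for $j=1$ and $\beta\le1/2$ the arch
$\dot\delta=2\sqrt2\sin(\delta/2-\pi/4)$ is crossed only downwards, and it
ends less steeply than the strong stable direction.

With $c=\sqrt{1-j^2}$, the growth rate at the saddle and the slower decay
rate at the sink are
\begin{equation}
\lambda=\frac{\sqrt{1+4\beta c}-1}{2\beta},\quad
\mu=\frac{1-\mathrm{Re}\sqrt{1-4\beta c}}{2\beta}.
\end{equation}
For $\beta<3/4$ and $|j|<1$ they obey $\lambda<\mu\le3\lambda$. For
$\beta>1/4$ the sink is a focus if $|j|<j_1=\sqrt{1-(4\beta)^{-2}}$, and a
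node otherwise. We define
\begin{equation}
U(j)=\int_{-1}^{j}\lambda\,dj',\qquad D(j)=\int_j^1\mu\,dj' ,
\end{equation}
and write $U_1=U(j_1)$, $D_1=D(j_1)$. The quantity $2\beta U_1$ increases
with $\beta$, while
\[
2\beta D_1=\int_0^1\frac{(1-\sqrt{1-s})\,s\,ds}{4\beta\sqrt{16\beta^2-s^2}}
\]
decreases. At $\beta=1/4$ we have $j_1=0$ and $U_1<D_1$. At $\beta=0.26$ we
have $j_1=0.27467$. Using $\int_{-1}^0(\sqrt{1+c}-1)\,dj=1/3$, and
$1-4\beta c\ge8\beta^2(j^2-j_1^2)$ for $j\ge j_1$, we obtain
\begin{align*}
2\beta U_1&\ge\tfrac13+(\sqrt2-1)j_1>0.447,\\
2\beta D_1&\le1-j_1-\sqrt8\,\beta\!\int_{j_1}^1\!\sqrt{j^2-j_1^2}\,dj<0.427 .
\end{align*}
Hence $U_1=D_1$ has a unique root $\beta_*$, with
\begin{equation}
0.25<\beta_*<0.26 ,
\end{equation}
and $U_1>D_1$ for all $\beta>\beta_*$. Our result is the following.

\emph{Let $\beta_*<\beta<\min(\beta_H,3/4)$. For every $K>0$ there is a
nonempty open set of positive parameters $(i_{dc},i_{ac},\Omega,\Gamma)$ on
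which}
\begin{equation}
\left|\frac{V}{\Phi_0f}+1\right|<\frac1K
\quad\text{and}\quad \frac{V}{I_{dc}R}<-K .
\label{main}
\end{equation}

The known obstruction shows how little room is left. In the variables
$\delta$ and $\chi=\delta+2\beta\dot\delta$, Eq.~(\ref{model}) reads
$\dot\delta=(\chi-\delta)/2\beta$ and
$\dot\chi=(\delta-\chi)/2\beta-2\sin\delta+2i$, with $i$ the total current.
For $\beta\le1/4$ each right-hand side is nondecreasing in the other
variable. Of two solutions with the same noise and initial data, the one
with the larger bias therefore stays ahead. Since $V=0$ at zero bias by
symmetry, $VI_{dc}\ge0$ for all drives and temperatures.

The mechanism behind (\ref{main}) is as follows. Under a slow, strong drive
the junction is trapped twice per period, while the current sweeps through
$(-1,1)$. If the phase lands very near a barrier top, it rides that top for
a while. Such canard solutions are well studied for $\beta=0$
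\cite{Canards}, where they cannot cause NAR. With inertia, a canard that
falls off while $|j|<j_1$ rings in its well, much as orbits spiral near a
saddle-focus \cite{Shilnikov}. A tiny remnant of the ringing survives the
next half period and can decide the next landing. We arrange that the phase
falls backwards after the positive half period and overshoots, and that the
overshoot causes an extra slip in the negative half period. The inequality
$U_1>D_1$ makes the remnant large enough for this. The proof has four
steps: we describe one sweep by a circle map, reduce Eq.~(\ref{model}) to a
noisy iteration of that map, determine its shape, and choose the
parameters.

The first step treats a single sweep as scattering on a resonance
\cite{Neishtadt}. Consider the noiseless ramp
\begin{equation}
\beta\ddot\delta+\dot\delta+\sin\delta=j,\quad
j=\epsilon(t+\beta),\quad0<\epsilon<1 .
\label{ramp}
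\end{equation}
Put $\delta=w+x$ with $w=\epsilon t^2/2$, and $y=x+\beta\dot x$. Then
$\dot y=\beta\ddot x+\dot x=-\sin\delta$. We consider solutions with
$|\dot x|\le1$, a bound that the flow preserves. For large $|\dot w|$ we
use the identity
\begin{equation}
\sin\delta=-\frac{d}{dt}\frac{\cos\delta}{\dot w}
-\frac{\dot x\sin\delta}{\dot w}-\frac{\ddot w\cos\delta}{\dot w^2}.
\label{parts}
\end{equation}
The velocity $\dot x(t)$ is the average of $-\sin\delta(s)$ over the past
with weight $e^{-(t-s)/\beta}/\beta$. Applying (\ref{parts}) for
$t-s<|\dot w(t)|/2$ gives $\dot x=O(1/\dot w)$. Inserting this back into
(\ref{parts}) shows that $y$ has limits $y_\pm$ as $t\to\pm\infty$, which
it approaches with error $O(1/\epsilon\dot w)$.

A difference $Y$ of two solutions, or an infinitesimal variation of one,
obeys
\begin{equation}
\beta\ddot Y+\dot Y+qY=0 ,
\label{var}
\end{equation}
where $q$ is the mean of $\cos\delta$ between the two solutions. The
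analogue of (\ref{parts}) for the cosine gives $q=\dot Q+O(\dot w^{-2})$
with $Q=O(1/\dot w)$. For $Z=Y+\beta\dot Y+QY$ and $P=Z-Y$ it follows that
\begin{align*}
\dot Z&=O(P/\dot w)+O(Z/\dot w^2),\\
\dot P&=-P/\beta+O\big((|P|+|Z|)/\dot w\big).
\end{align*}
Fix a large constant $K_1$. For sufficiently large $|\dot w|$, uniformly in
$\epsilon$, the tail cone $|P|\le K_1|Z/\dot w|$ is forward invariant.
Inside it,
\begin{equation}
\dot Z/Z=O(\dot w^{-2}),\qquad \dot Y/Y=O(1/\dot w),
\label{tail}
\end{equation}
and outside it $|P|$ decays at a rate of at least $1/2\beta$. A solution of
(\ref{var}) that stays bounded as $t\to-\infty$ must therefore lie in the
cone, and it vanishes if $Z(-\infty)=0$. So at most one solution of
(\ref{ramp}) has a given $y_-$. One exists, as is seen by starting at
$t=-L$ and letting $L\to\infty$. Its difference quotients with respect to
$y_-$ converge to the bounded variation with $Z(-\infty)=1$. We thus obtain
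a $C^1$ map $y_+=S(y_-)$, with $S'=Z(+\infty)$ and
\begin{equation}
S(y+2\pi)=S(y)+2\pi,\quad S(y)-y=O(1/\epsilon).
\label{Sbound}
\end{equation}
By compactness and uniqueness, a solution started at $-L$ with
$|\dot x|\le1$ satisfies $y(L)-S(y(-L))\to0$ uniformly as $L\to\infty$.

In the second step we fix $\epsilon,b,\sigma>0$ and set
\begin{equation}
\begin{gathered}
\Omega=\sqrt{\epsilon/A},\qquad i_{ac}=A\Omega\sqrt{1+\beta^2\Omega^2},\\
i_{dc}=b\Omega/\pi,\qquad\Gamma=\sigma^2\Omega/2\pi .
\end{gathered}
\label{scaling}
\end{equation}
We let $A\to\infty$ with $2A$ fixed modulo $2\pi$. Now take
$w=-A\cos(\Omega t-\varphi)$ with $\tan\varphi=\beta\Omega$, so that
$\beta\ddot w+\dot w=i_{ac}\sin\Omega t$. With $x$ and $y$ defined as
before, $\dot y=-\sin\delta+i_{dc}+i_N$. In the stationary state
$\dot x=g+N$, where $\beta\dot g+g=-\sin\delta$ and
$\beta\dot N+N=i_{dc}+i_N$. Hence $|g|\le1$ and
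$\langle|N|\rangle=O(\sqrt\Omega)$.

Let $t_n=(n\pi+\varphi)/\Omega$ and $X_n=(-1)^ny(t_n-L)-A$. On the window
$|t-t_n|\le L$, the function $(-1)^nw+A$ tends to $\epsilon(t-t_n)^2/2$ and
the noise tends to zero. There $(-1)^n\delta$ follows the ramp
(\ref{ramp}), and $X_n$ is mapped to $S(X_n)$, with an error that vanishes
in the mean as $A\to\infty$ and then $L\to\infty$. Between two windows,
(\ref{parts}) gives $\langle|g|\rangle=O(1/\dot w)$ as above, and then
\begin{align*}
\Big\langle\Big|\int\sin\delta\,dt\Big|\Big\rangle
&=O\Big(\frac1{\epsilon L}+\int\frac{dt}{\dot w^2}
+\sqrt\Omega\int\frac{dt}{|\dot w|}\Big)\\
&=O\Big(\frac1{\epsilon^2L}+\frac{\sqrt\Omega\,|\ln\Omega|}{\epsilon}\Big).
\end{align*}
Over a half period, bias and noise add to $y$ a Gaussian of mean $b$ and
variance $\sigma^2$. If $L$ grows slowly enough with $A$, we therefore have
\begin{equation}
X_{n+1}=-S(X_n)-2A-(-1)^nb+\sigma\zeta_n ,
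\label{chain}
\end{equation}
up to errors whose mean modulus tends to zero. The $\zeta_n$ are
independent standard Gaussians. Modulo $2\pi$, the chain (\ref{chain}) has
a continuous positive transition density, so it has a unique stationary law
of period two. The stationary laws of the junction converge to this law.
Moreover, up to the same errors,
\begin{align*}
2\pi v&=\langle X_2-X_0\rangle\\
&=2b+\langle S(X_0)-X_0\rangle-\langle S(X_1)-X_1\rangle
\end{align*}
involves only continuous periodic functions. Thus $v$ converges to the
drift of the chain.

The third step determines $S$ for small $\epsilon$. Write
$\E(s)=e^{-s/\epsilon}$. We claim that for every $\eta>0$ and all
sufficiently small $\epsilon$ there is a point $y_0$ such that, with
$s_0=S(y_0-\pi)$, the function
\begin{equation}
F(u)=s_0+2\pi\mathbf 1_{u>0}-S(y_0+u),\quad-\pi<u\le\pi,
\label{F}
\end{equation}
has two properties. First, for $-1\le j\le j_1$,
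\begin{equation}
|F(u)|\le\E(D(j)-\eta)\quad\text{if}\quad|u|\ge\E(U(j)).
\label{flat}
\end{equation}
Second, there is an interval $J\subset(0,\E(U_1-\eta))$ with
\begin{equation}
|J|\ge\E(U_1+\eta),\quad-1<F<-\E(D_1+\eta)\ \text{on }J .
\label{fold}
\end{equation}
So $S$ is close to a staircase, with an overshoot just beyond each riser.
To prove this, fix a small $h>0$ and put $M=1/h$. We write $p_1\lesssim p_2$
if $p_1\le p_2e^{O(h)/\epsilon}$ for all small $\epsilon$, with the
constant in $O(h)$ depending only on $\beta$. We write $p_1\asymp p_2$ if
this holds in both directions. At the end we take $h\ll\eta$.

Consider first the running stages. For constant $|j|\ge1$, the running
cycle or the separatrix loop is an invariant circle $\Cj$, which is a $C^1$
graph over $\delta$. Every invariant measure on it has tangential Lyapunov
exponent $0$, and hence normal exponent $-1/\beta$, the divergence of the
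flow. A compact normally attracting invariant manifold persists, and varies
continuously in $C^1$, under small perturbations \cite{Fenichel}. The
circles therefore continue to $|j|\ge1-h$, where they consist of the
separatrices of the saddle. By compactness we can choose a time $\tau$ over
which normal contraction dominates for all $1-h\le|j|\le M$, and over which
tangential lengths change by less than $e^{\pm h\tau/M}$ for
$1\le|j|\le M$. The time-$\tau$ map then sends a narrow cone about the
tangent of $\Cj$, and a sufficiently thin tube about $\Cj$, strictly into
themselves. These are open conditions, so they also hold for the ramp at
small $\epsilon$. By iteration, a solution that starts near $\Cj$ with a
nearly tangent variation keeps both properties, with deviations that vanish
as $\epsilon\to0$. Its $Y$ keeps its sign and changes by a factor
$\asymp1$. (For $1-h\le|j|\le1$ this last bound is Gronwall's inequality.)
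In the tails $|j|\ge M$, Eq.~(\ref{tail}) likewise gives a factor
$e^{O(1/\epsilon M)}\asymp1$.

The two descriptions match. At $j=-M$ the solutions are close to the
globally attracting cycle. The Wronskian $W=\dot Y\dot\delta-Y\ddot\delta$
obeys $\beta\dot W+W=-\epsilon Y$, so $W=O(\epsilon Y)$ by (\ref{tail}),
and the variation is nearly parallel to the flow. At $j=M$ the tangent of
$\Cj$ has slope $\ddot\delta/\dot\delta=O(1/M)$ and lies in the tail cone.
We draw two conclusions.

(i) At $j=-1+h$ the solutions form a curve that is $C^1$-close to $\Cj$,
with $\partial\delta/\partial y_-$ positive and $\asymp1$.

(ii) For a solution close to the node at $j=1-h$, a unit variation with
$Y>0$ close to the weak eigenvector, which is tangent to $\Cj$, changes
$y_+$ by a positive amount $\asymp1$. Any unit variation is a bounded
combination of two such vectors, and changes $y_+$ by an amount
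$\lesssim1$ in modulus.

For $|j|\le1-h$, take coordinates $(\xi_1,\xi_2)$ along the unstable and
stable eigenvectors of the instantaneous saddle, with $\xi_1$ oriented like
$\delta$. Consider the box $|\xi_1|,|\xi_2|\le r$, where $r$ is chosen
small after $h$ and before $\epsilon$. In it
$\dot\xi_1=\lambda\xi_1+O(r^2+\epsilon)$, and solutions leave only through
the faces $\xi_1=\pm r$, transversally. For differences and variations the
cone $|\Delta\xi_2|\le|\Delta\xi_1|$ is invariant, and $\Delta\xi_1$ grows
at the rate $\lambda+O(r)$. By (i), the incoming curve crosses the box once
per period, within this cone. Hence there is a value $y_-=y_0$ whose
solution stays in the box and has $\xi_1=0$ at $j=1-h$. Along this canard
$\xi_1=O(r^2+\epsilon)$.

Let $j_e(u)$ be the current at which the solution with $y_-=y_0+u$ leaves
its box, with $j_e=-1+h$ if it starts outside all boxes. Comparison with
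the canard gives
\begin{equation}
|u|\asymp\E(U(j_e(u))).
\label{exit}
\end{equation}
This includes solutions that start outside the box of $y_0$, for which both
sides are $\asymp1$. Within that box $j_e$ is continuous and decreases with
$|u|$, and the side of exit is the sign of $u$. After its exit a solution
follows a separatrix and reaches the $r$-neighborhood of the adjacent sink
in a time that is bounded as $\epsilon\to0$. In particular, the solutions
with $0<u\le\pi$ all enter the same well. Near the sink, variations decay
at a rate of at least $\mu-h$, up to a constant factor. This follows by
applying the frozen linear flow over long fixed time steps. Multiplying the
factors from all stages, we find for $j_e\le1-2h$
\begin{equation}
|S'(y_0+u)|\lesssim\E(D(j_e)-U(j_e))\asymp\frac{\E(D(j_e))}{|u|}.
\label{slope}
\end{equation}
If $|u|\ge\E(U(j))$, then (\ref{exit}) and $\mu\le3\lambda$ give
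$D(j_e)\ge D(j)-O(h)$. Integrating (\ref{slope}) from $u$ to $\pm\pi$,
where $F$ vanishes, proves (\ref{flat}).

To find the overshoot, choose $0<u_b<u_a$ with $j_e(u_a)=j_1-h$ and
$j_e(u_b)=j_1+h$. For $u\in[u_b,u_a]$ let $Y$ be the difference between the
solutions labeled $u$ and $\pi$. At $j=0$ the first is still in the box and
the second is in the well, so $Y<0$. We follow the polar angle of the
nonzero vector $(Y,\dot Y)$ from there to $j=j_1+2h$. The angle is
continuous in $u$, and it passes every zero of $Y$ in the same sense.

For $u=u_b$, $Y$ has no zero before the exit and a bounded number during
the fall. Afterwards $4\beta q<1$ in (\ref{var}), which allows at most one
more. For $u=u_a$, both solutions are near the focus while
$j_1-3h/4\le j\le j_1-h/2$. There $4\beta q-1$ has a positive lower bound,
so by Sturm comparison the number of zeros is of order $1/\epsilon$. The
two final angles thus differ by more than $2\pi$. Consequently, for some
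$u_*\in[u_b,u_a]$, the vector $(Y,\dot Y)$ at $j=j_1+2h$ points along the
weak eigenvector of the node, with $Y>0$. Its length is $\gtrsim1$, because
it was of order one at the exit, at most a time $3h/\epsilon$ earlier.

Join the two solutions by a straight segment at this moment, and propagate
the segment. The eigenvalues of the node are real and distinct up to
$j=1-h$. The tangents of the segment therefore stay in a narrow cone about
the weak eigenvector, and shrink at the rate $\mu+O(r)$. By (ii),
integration along the segment gives
\[
-F(u_*)=S(y_0+u_*)-S(y_0+\pi)\gtrsim\E(D_1).
\]
By (\ref{exit}), $u_*\asymp\E(U_1)$. On $[u_*/2,2u_*]$, Eq.~(\ref{slope})
gives $|S'|\lesssim\E(D_1-U_1)$ and $|F|\lesssim\E(D_1)$. Hence
$-1<F\le F(u_*)/2$ on an interval about $u_*$ of length $\gtrsim\E(U_1)$.
This proves (\ref{fold}).

In the fourth step we choose $b$, $\sigma$ and $A$. Since $\lambda<\mu$,
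the sum $U+D$ is strictly decreasing, and $D(-1)>U_1>D_1$. So there is a
$j'<j_1$ with $D(j')=U_1$, and it satisfies $U(j')>D_1$. Lowering $j'$
slightly, we obtain $j_0<j_1$ and $\eta>0$ with
\[
D(j_0)\ge U_1+10\eta,\qquad U(j_0)\ge D_1+10\eta .
\]
We use this $\eta$ in (\ref{flat}) and (\ref{fold}), and introduce three
scales $\sigma\ll\ell\ll\kappa$,
\[
\sigma=\E(U_1+2\eta),\quad\ell=\E(U(j_0)),\quad\kappa=\E(D_1+2\eta).
\]
By (\ref{flat}),
\begin{equation}
|F(u)|\le\sigma\quad\text{for}\quad|u|\ge\ell .
\label{reset}
\end{equation}
Next apply (\ref{flat}) at the current where $D=D_1+4\eta$, and hence
$U\ge U_1-4\eta$. It shows that $|F|\ge\kappa/2$ only for
$|u|<\E(U_1-4\eta)$. For $z\in[\kappa,2\kappa]$ let $B(z)$ be the set of
$u$ for which $z+F(u)$ is within $2\ell$ of a multiple of $2\pi$. This set
lies in the region just found, and each $u$ belongs to it for a set of $z$
of measure at most $4\ell$. Averaging over $z$, we find a value
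$z_e\in[\kappa,2\kappa]$ with
\begin{equation}
|B(z_e)|\le\frac{8\ell}{\kappa}\,\E(U_1-4\eta)\le8\sigma\,\E(2\eta).
\label{bad}
\end{equation}
Let $z_o$ be the midpoint of $J$, so that $0<z_o\ll\kappa$. We set
\[
b=\frac{z_e-z_o}2,\qquad-2A=y_0+s_0+\frac{z_e+z_o}2+2\pi n_0 ,
\]
with an integer $n_0$. Then $0<b<\kappa$.

Write $X_n=y_0+u_n+2\pi k_n$ with $-\pi<u_n\le\pi$ and integer $k_n$. By
(\ref{F}), the chain (\ref{chain}) becomes
\begin{equation}
u_{n+1}=z_{n+1}+F(u_n)+\sigma\zeta_n\pmod{2\pi},
\label{uchain}
\end{equation}
where $z_n=z_e$ for even $n$ and $z_n=z_o$ for odd $n$. Whenever no
reduction modulo $2\pi$ is needed,
\begin{equation}
k_{n+1}=n_0-k_n-\mathbf 1_{u_n>0}.
\label{kchain}
\end{equation}
Whatever $u_0$ is, the density of $u_1$ is at most $1/\sigma$. By
(\ref{bad}), outside an event of probability $O(\E(2\eta))$ we have
$u_1\notin B(z_e)$ and $|\zeta_1|,\dots,|\zeta_5|\le e^{\eta/2\epsilon}$.
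Then $|u_2|\ge\ell$. By (\ref{reset}) and $|J|\ge\sigma e^{\eta/\epsilon}$
it follows that $u_3\in J$. On $J$ we have
$-1<F<-\kappa e^{\eta/\epsilon}$, which outweighs $z_e$, so
$-2<u_4<-\ell$. Repeating the last two steps gives $u_5\in J$ and
$-2<u_6<-\ell$, without reduction modulo $2\pi$. Since $u_4<0<u_5$,
Eq.~(\ref{kchain}) yields
\[
k_6-k_4=-1 .
\]
On the exceptional event, (\ref{Sbound}) bounds $|k_6-k_4|$ by
$O(1/\epsilon)+|\zeta_4|+|\zeta_5|$. In the stationary state
$\langle u_6-u_4\rangle=0$, so the drift of the chain is
\begin{equation}
\langle k_6-k_4\rangle=-1+O(e^{-\eta/\epsilon}).
\end{equation}
Finally, (\ref{scaling}) gives $V/I_{dc}R=\pi v/b$, and $b$ is
exponentially small in $1/\epsilon$. We take $\epsilon$ small, and then $A$
large by letting $n_0\to-\infty$. By the second step both inequalities
(\ref{main}) then hold, and by continuity they hold on an open set of
parameters. This completes the proof.

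In conclusion, NAR under a single microwave tone does not require a
hysteretic junction. It occurs throughout the nonhysteretic range
$\beta_c\ge0.26$, a factor of $30$ below the value in the experiment
\cite{Nagel} and more than a factor of $4$ below the simulations of
Ref.~\cite{Slapik}. The lower threshold lies between $1/4$ and
$\beta_*<0.26$. The voltage is almost quantized, it does not depend on the
initial state, and $V/I_{dc}$ has no lower bound. The construction also has
limits. It needs a strong, slow drive and weak noise, and the windows that
it provides are exponentially narrow in $1/\epsilon$. It gives $V<0$ at a
small positive bias and does not determine the slope of the characteristic
at zero bias. Whether a sinusoidal drive can produce NAR for
$1/4<\beta_c\le\beta_*$ remains open.

\end{document}
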